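\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pol}{pol}
\newcommand{\F}{\mathcal F}
\newcommand{\Lr}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hg}[1]{\widehat{g^{#1}}}
\setlist[enumerate]{itemsep=0.2em,topsep=0.3em}
\setlist[itemize]{itemsep=0.2em,topsep=0.3em}

\begin{document}
\begin{center}
  {\Large A short proof of finite type\\[1mm]
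  for linear Laurent phenomenon algebras}\\[5mm]
  {\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Lam and Pylyavskyy conjectured that a Laurent phenomenon algebra with a
linear seed is of finite type. Daisey proved this over any unique
factorisation domain, by showing that each noninitial cluster variable
divides a nonzero principal minor of a matrix built from the seed. We give
a simpler proof of the full theorem. Given a cluster variable $v$, we expand
the initial variables in a cluster containing $v$ and read off the minor from
those with the highest pole at $v=0$. Apart from the basic properties of
mutation, the only result we quote is the Laurent phenomenon.
\end{abstract}

\tableofcontents

\section{Introduction}
The cluster algebras of Fomin and Zelevinsky \cite{FZ1} are generated by
iterating binomial exchange relations, and those with finitely many seeds are
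classified by Dynkin diagrams \cite{FZ2}. Lam and Pylyavskyy \cite{LP1}
extended the construction to irreducible exchange polynomials with any number
of terms, obtaining Laurent phenomenon algebras (LP algebras). They attached
to each directed graph an LP algebra of finite type with a linear seed, and
conjectured that a linear seed always forces finite type
\cite[Conjecture~7.5]{LP2}. Daisey \cite{D} recently proved the conjecture.

The purpose of this paper is to simplify that proof. Let $A$ be a unique
factorisation domain, and let $S=(\mathbf x,\mathbf f)$ be a seed of rank $n$
whose exchange polynomials have the form
\begin{equation}\label{eq:linear}
 f^\ell=a_0^\ell+\sum_{t\ne\ell}a_t^\ell x_t,\qquad a_0^\ell,a_t^\ell\in A.
\end{equation}
Nothing is assumed about the coefficients beyond the seed axioms. Following
\cite{LP2,D}, define an $n\times n$ matrix $M$ and its principal minors by
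\[
 M_{\ell\ell}=z_\ell=\frac{f^\ell}{x_\ell},\qquad
 M_{\ell t}=-a_t^\ell\quad(t\ne\ell),\qquad
 Y_I=\det M_{I,I}\quad(I\subseteq[n]),
\]
with $Y_\varnothing=1$. Let $Q$ be the product of those $Y_I$ which are
nonzero. Let $\U$ be the upper LP algebra, which consists of the rational
functions that are Laurent in every cluster. Call a cluster variable
\emph{noninitial} if it lies in none of the sets $A^\times x_\ell$.

\begin{thm}[{Daisey \cite[Theorem~1.1]{D}}]\label{thm:main}
An LP algebra with a linear seed \eqref{eq:linear} is of finite type.
Moreover:
\begin{enumerate}[label=(\arabic*)]
\item For each noninitial cluster variable $v$ there is a nonempty
$I\subseteq[n]$ with $Y_I\ne0$ and $Y_I/v\in\U$.
\item All cluster variables divide $H=x_1\cdots x_nQ$ in $\U$.
\item Suppose that $Q$ has $s$ irreducible factors in
$A[x_1^{\pm1},\ldots,x_n^{\pm1}]$, counted up to units and without
multiplicity. Then the cluster variables fall into at most $n+s$ classes
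modulo $A^\times$, the seeds fall into at most $\binom{n+s}{n}$ equivalence
classes, and the mutation pattern has a finite normalisation.
\end{enumerate}
\end{thm}

Our proof turns on one test for divisibility. If $h\in\U$ is expanded in a
cluster containing $v$, and only positive powers of $v$ occur, then $v$
divides $h$ in $\U$. We apply the test both to the variable under study and
to the initial variables.

\begin{remark}[Comparison with earlier work]
We owe the strategy to \cite{D}. This includes the ideas that an extremal set
of initial variables gives a singular submatrix, and that a vanishing minor
should be traded for a ratio $Y_{J\setminus\{i\}}/x_i$. The final count and
the choice of normalisation also follow \cite{D}. There are three
simplifications.
\begin{itemize}
\item Vanishing minors are treated in \cite{D} by classifying them through
the strongly connected components of a directed graph, with a weighted
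leading-term argument to exclude cancellation. We never need to know which
minors vanish. One expansion of a determinant (Lemma~\ref{lem:cofactor})
replaces this analysis.
\item The extremal set is defined in \cite{D} by embedding $\U/v\U$ in a
polynomial ring over a residue field and comparing degrees there. We use the
pole orders of the $x_\ell$ in $v$, which are entries of ordinary denominator
vectors. No residue map has to be constructed, and the argument becomes
direct.
\item Both proofs use Fei's LP starfish theorem \cite[Theorem~1.3]{Fei1}. It
is proved in \cite{Fei1,D} by returning to the caterpillar lemmas of
\cite{LP1} and showing that upper bounds are invariant under mutation. We
deduce it from the statement of the Laurent phenomenon, applied to a seed
with one extra variable.
\end{itemize}
\end{remark}

Section~\ref{sec:preliminaries} fixes the definitions.
Section~\ref{sec:upper} proves the starfish theorem and the divisibility test
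for an arbitrary LP algebra. Section~\ref{sec:minors} proves part (1) of
Theorem~\ref{thm:main}, and Section~\ref{sec:finite} deduces the rest.

\section{Preliminaries}\label{sec:preliminaries}
The material in this section is from \cite{LP1}. The unique factorisation
domain $A$ may have any characteristic, and $\F$ is a field of rational
functions in $n\geq1$ variables over $\Frac(A)$. Two elements of $\F$ are
\emph{associated} if they differ by a factor in $A^\times$.

\subsection{Seeds and mutation}
\begin{defn}[Seed]
A \emph{seed} $T=(\mathbf q,\mathbf g)$ consists of $n$ pairs $(q_i,g^i)$.
The \emph{cluster} $\mathbf q=\{q_1,\ldots,q_n\}$ freely generates $\F$ over
$\Frac(A)$. Each \emph{exchange polynomial} $g^i$ is irreducible in
$A[\mathbf q]$, is independent of $q_i$, and is divisible by no $q_j$.
\end{defn}

We attach to $T$ the rings $\Lr(T)=A[q_1^{\pm1},\ldots,q_n^{\pm1}]$ and
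\begin{equation}\label{eq:rings}
 B_i=A[q_j^{\pm1}:j\ne i],\qquad \Lr_i=B_i\bigl[(g^i/q_i)^{\pm1}\bigr].
\end{equation}
In the Laurent polynomial ring $\Lr_i$, the element $g^i$ is prime, $q_i$ is
a unit multiple of $g^i$, and the other $q_j$ are units. This gives existence
and uniqueness in the next definition.

\begin{defn}[Exchange Laurent polynomials]\label{def:hat}
Among the quotients of $g^\ell$ by monomials in the $q_i$ with $i\ne\ell$,
exactly one belongs to $\Lr_i\setminus g^i\Lr_i$ for all $i\ne\ell$. It is
the \emph{exchange Laurent polynomial} $\hg\ell$.
\end{defn}

For a nonzero Laurent polynomial $G$, let $\pol(G)$ be the multiple of $G$
by a Laurent monomial that is a polynomial divisible by no variable. Thus
$g^\ell=\pol(\hg\ell)$.

\begin{defn}[Mutation]\label{def:mutation}
The \emph{mutation} $\mu_iT$ replaces the pair $(q_i,g^i)$ by $(q_i',g^i)$,
where $q_i'=\hg i/q_i$ is the \emph{partner} of $q_i$. The other variables
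are kept, and so are the exchange polynomials independent of $q_i$. Each
$g^\ell$ that involves $q_i$ is changed in three steps:
\begin{enumerate}[label=(\roman*)]
\item substitute $Z/q_i'$ for $q_i$, where $Z=\hg i|_{q_\ell\leftarrow0}$;
\item in the Laurent ring of the new cluster, divide out all powers of the
primes dividing $Z$;
\item apply $\pol$.
\end{enumerate}
Finally, each exchange polynomial except the $i$th may be multiplied by any
unit of $A$.
\end{defn}

Mutation is well defined, yields a seed, and can be reversed
\cite[Section~2.2]{LP1}. Since $\hg i/g^i$ is a unit of $B_i$, we have
$\Lr(\mu_iT)=\Lr_i$. Seeds are \emph{equivalent} if their pairs can be
matched so that matched variables and matched exchange polynomials are
associated. Corresponding mutations of equivalent seeds are equivalent
\cite[Lemma~3.1]{LP1}.

\begin{prop}[{Laurent phenomenon \cite[Theorem~5.1]{LP1}}]\label{prop:laurent}
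If two seeds $T$ and $T'$ over a unique factorisation domain are joined by a
sequence of mutations, then the cluster of $T'$ is contained in $\Lr(T)$.
\end{prop}

\subsection{LP algebras and finite type}
A \emph{mutation pattern} $\mathbf S$ is the collection of seeds obtained
from one seed by repeated mutation, with a choice of units at each step.
The members of its clusters are the \emph{cluster variables}. The \emph{LP
algebra} is the $A$-algebra they generate, together with $\mathbf S$. By
Proposition~\ref{prop:laurent}, all cluster variables lie in the \emph{upper
LP algebra}
\[
 \U=\bigcap_{T\in\mathbf S}\Lr(T).
\]

\begin{defn}[Finite type]
A \emph{normalisation} of $\mathbf S$ assigns to each $T\in\mathbf S$ an
equivalent seed $T^*$, depending only on the equivalence class of $T$, so
that $(\mu_iT)^*$ is always a mutation of $T^*$ at the corresponding
variable. The LP algebra is \emph{of finite type} if some normalisation
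consists of finitely many seeds.
\end{defn}

\section{Divisibility in the upper algebra}\label{sec:upper}
Here $\mathbf S$ is any mutation pattern. We fix a seed
$T=(\mathbf q,\mathbf g)$ of $\mathbf S$ and use the rings \eqref{eq:rings}.

\subsection{The starfish theorem}
The following is the LP analogue of the upper bound theorem of Berenstein,
Fomin and Zelevinsky \cite{BFZ}. To prove that a function is Laurent in
every cluster, we turn it into an exchange Laurent polynomial of a larger
seed.

\begin{prop}[Fei]\label{prop:starfish}
We have $\U=\Lr(T)\cap\Lr_1\cap\cdots\cap\Lr_n$.
\end{prop}
\begin{proof}
The right side contains $\U$ because $\Lr_i=\Lr(\mu_iT)$. Let $h$ be a
nonzero element of the right side, and write $h=p/m$ with $p\in A[\mathbf q]$
and $m$ a monomial coprime to $p$. Take new indeterminates $c$ and $q_0$, and
put
\[
 g^0=p+cm=m(h+c).
\]
This has degree one in $c$ and coprime coefficients, so it is irreducible and
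no $q_j$ divides it. Adjoining $(q_0,g^0)$ to $T$ therefore gives a seed
$T^+$ of rank $n+1$ over $A[c]$. For $i\in[n]$, the $i$th ring
\eqref{eq:rings} of $T^+$ is $\Lr_i[c,q_0^{\pm1}]$. It contains $h+c$, which
is monic in $c$ and so is not divisible by $g^i$. Hence $\hg0=h+c$, and the
partner of $q_0$ is $(h+c)/q_0$.

Call a seed over $A[c]$ an \emph{extension} of $T'\in\mathbf S$ if it
consists of $T'$ and a pair $(q_0,g)$ with $g\in\F^\times\cdot(h+c)$. Mutate
such a seed at $i\in[n]$. The exchange polynomials of $T'$ involve neither
$q_0$ nor $c$, so $g$ divides none of them, and their exchange Laurent
polynomials are the same as in $T'$. The pairs of $T'$ thus mutate as before.
If $g$ is changed, then $Z$ is the $i$th exchange Laurent polynomial itself,
since that does not involve $q_0$. So step (i) only rewrites $g$ in the new
cluster, and steps (ii) and (iii) multiply it by elements of $\F^\times$.
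The result is an extension of $\mu_iT'$.

It follows that every $T'\in\mathbf S$ has an extension joined to $T^+$ by
mutations. Proposition~\ref{prop:laurent} gives
$(h+c)/q_0\in\Lr(T')[c,q_0^{\pm1}]$, and so $h\in\Lr(T')$.
\end{proof}

\subsection{A test for divisibility}
The \emph{order} of $h\in\F$ in $q_i$, relative to $T$, is its order of
vanishing at $q_i=0$ as a rational function of $q_i$ over $\Frac(B_i)$. For
nonzero $h\in\Lr(T)$, this is the least exponent of $q_i$ in $h$. The order
of $0$ is $+\infty$.

\begin{lem}\label{lem:test}
For each $i\in[n]$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $h\in\U$ has positive order in $q_i$, then $h/q_i\in\U$.
\item The variable $q_i$ is prime in $\U$, and $\U^\times=A^\times$. So if
one cluster variable divides another in $\U$, the two are associated.
\item The ideal $q_i\U\cap A[q_j:j\ne i]$ of $A[q_j:j\ne i]$ is generated
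by $g^i$.
\end{enumerate}
\end{lem}
\begin{proof}
The variable $q_i$ is invertible in each ring on the right of
Proposition~\ref{prop:starfish} except $\Lr_i$. Therefore
\begin{equation}\label{eq:ideal}
 q_i\U=\U\cap q_i\Lr_i=\U\cap g^i\Lr_i.
\end{equation}
In (a) we have $h\in q_iB_i[q_i]\subseteq q_i\Lr_i$, so \eqref{eq:ideal}
applies. For (b), the ideal \eqref{eq:ideal} is prime because $g^i\Lr_i$ is.
A unit of $\U$ is a unit of $\Lr(T)$, so it is associated to a Laurent
monomial in $\mathbf q$. It is also a unit of each $\Lr_j$, which forces the
exponent of $q_j$ to be zero. For (c), an element of $A[q_j:j\ne i]$ that is
divisible by $g^i$ in $\Lr_i$ is already divisible by it in $A[q_j:j\ne i]$,
because $g^i$ is prime and divides no monomial.
\end{proof}

\section{Linear seeds and pole orders}\label{sec:minors}
From now on $\mathbf S$ contains the linear seed $S$. Each $z_\ell$ is the
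partner of $x_\ell$ times a monomial in $\mathbf x$ with nonnegative
exponents. Hence all $z_\ell$ and all $Y_I$ belong to $\U$.

\subsection{Vanishing minors}
\begin{lem}\label{lem:cofactor}
If $Y_J=0$ and $i\in J$, then $Y_{J\setminus\{i\}}/x_i\in\U$.
\end{lem}
\begin{proof}
Expansion along row $i$ gives $0=Y_J=z_iY_{J\setminus\{i\}}+R$, where $R$ is
a polynomial over $A$ in the $z_\ell$ with $\ell\ne i$. Take orders in $x_i$
relative to $S$. These $z_\ell$ have nonnegative order, and hence so does
$R$, whereas $z_i$ has order $-1$. Thus $Y_{J\setminus\{i\}}=-R/z_i$ has
positive order, and Lemma~\ref{lem:test}(a) applies.
\end{proof}

\subsection{The highest poles select a minor}
\begin{thm}\label{thm:minor}
Each noninitial cluster variable $v$ divides some nonzero $Y_I$ in $\U$.
\end{thm}
\begin{proof}
Choose a seed containing $v$, and write its Laurent ring as $B[v^{\pm1}]$,
where $B$ is the Laurent ring in its other variables. Let $\ord$ denote order
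in $v$ relative to this seed.

By Lemma~\ref{lem:test}(a) and (b), no $x_\ell$ has positive order. Nor can
all the $x_\ell$ have order zero, because the partner of $v$ is a Laurent
polynomial in them and has order $-1$. So some $x_\ell$ has a pole. Put
\[
 d=-\min_\ell\ord(x_\ell)>0,\qquad I=\{\ell:\ord(x_\ell)=-d\}.
\]
Then $u_\ell=v^dx_\ell$ lies in $B[v]$, and its constant term $u_\ell(0)$ is
nonzero exactly when $\ell\in I$. Multiplying $z_\ell x_\ell=f^\ell$ by $v^d$
gives
\begin{equation}\label{eq:scaled}
 z_\ell u_\ell-\sum_{t\ne\ell}a_t^\ell u_t=a_0^\ell v^d.
\end{equation}
For $\ell\in I$ this shows that $\ord(z_\ell)\geq0$, so $M_{I,I}$ has entries
in $B[v]$. Setting $v=0$ in these equations, we find that $M_{I,I}|_{v=0}$
annihilates the nonzero vector $(u_\ell(0))_{\ell\in I}$. Hence
$\ord(Y_I)>0$. If $Y_I\ne0$, Lemma~\ref{lem:test}(a) finishes the proof.

If $Y_I=0$, take a minimal $J\subseteq I$ with $Y_J=0$. It is nonempty, and
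for $i\in J$ we have $Y_{J\setminus\{i\}}\ne0$. This is a minor of $M_{I,I}$,
so it lies in $B[v]$, and
\[
 \ord\bigl(Y_{J\setminus\{i\}}/x_i\bigr)\geq d>0.
\]
The ratio belongs to $\U$ by Lemma~\ref{lem:cofactor}. By
Lemma~\ref{lem:test}(a), $v$ divides it, and therefore divides
$Y_{J\setminus\{i\}}$.
\end{proof}

\begin{example}
Take $A=\Z$, $f^1=1+x_2$ and $f^2=1+x_1$. Mutating at $1$ and then at $2$
leads to the cluster $\{z_1,v\}$ with $v=(1+z_1)/x_2$. In this cluster,
\[
 x_1=\frac{1+z_1+v}{z_1v},\qquad x_2=\frac{1+z_1}{v},\qquad
 M=\begin{pmatrix}z_1&-1\\-1&(1+v)/z_1\end{pmatrix}.
\]
Both initial variables have simple poles at $v=0$, so the proof selects
$I=\{1,2\}$. Indeed $\det M=v$.
\end{example}

\section{Counting and finite type}\label{sec:finite}
The passage from variables to seeds does not use linearity. The first
assertion below is due to Du and Li \cite[Theorem~3.1]{DL}; see also
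\cite[Section~1.3]{Fei2}. The construction for the second is that of
\cite[Section~5.4]{D}.

\begin{prop}\label{prop:seeds}
In any mutation pattern, a seed is determined up to equivalence by the
classes of its variables modulo $A^\times$. The pattern has a normalisation.
\end{prop}
\begin{proof}
The ideal in Lemma~\ref{lem:test}(c) depends only on $\U$ and the classes of
the variables, and it determines $g^i$ up to $A^\times$. This proves the
first assertion.

Fix a representative of each class of cluster variables, and write $v^*$ for
the representative of $v$. Rescaling the variables and exchange polynomials
of a seed $T=(\mathbf q,\mathbf g)$ by units of $A$ preserves the rings
$\Lr_i$, so it changes each $\hg i$ only by such a unit. We can therefore
rescale $T$ to a seed $T^*$ with variables $q_i^*$ and exchange Laurent
polynomials $q_i^*(q_i')^*$. This seed depends only on the equivalence class
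of $T$.

A mutation of $T^*$ at $i$ is equivalent to $(\mu_iT)^*$ and has the same
cluster. In both seeds the $i$th exchange polynomial is
$\pol\bigl(q_i^*(q_i')^*\bigr)$, computed in the variables $q_j^*$ with
$j\ne i$. The other exchange polynomials agree up to units, and
Definition~\ref{def:mutation} lets us choose those units freely. Hence
$(\mu_iT)^*$ is a mutation of $T^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Theorem~\ref{thm:minor}; the index set is nonempty because $v$ is
not a unit of $\U$. Part (2) follows, since every cluster variable divides
either $Q$ or some $x_\ell$.

For (3), the inclusions $A[\mathbf x]\subseteq\U\subseteq\Lr(S)$ show that
$\Lr(S)$ is the localisation of $\U$ at $x_1\cdots x_n$. Let $v$ be
noninitial. By Lemma~\ref{lem:test}(b), $v\U$ is a prime ideal containing no
$x_\ell$. So $v\Lr(S)$ is prime and contracts to $v\U$, which determines $v$
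up to $\U^\times=A^\times$. By (1), $v\Lr(S)$ is one of the $s$ principal
prime ideals of $\Lr(S)$ containing $Q$. Together with the initial variables,
this leaves at most $n+s$ classes of cluster variables. By
Proposition~\ref{prop:seeds}, there are at most $\binom{n+s}{n}$ classes of
seeds, and there is a normalisation with one seed in each class. The LP
algebra is therefore of finite type.
\end{proof}

\begin{thebibliography}{Fei26b}

\bibitem[BFZ05]{BFZ}
A.~Berenstein, S.~Fomin, and A.~Zelevinsky.
Cluster algebras III: Upper bounds and double Bruhat cells.
\emph{Duke Math. J.} 126 (2005), 1--52.

\bibitem[Dai26]{D}
O.~Daisey.
Linear Laurent phenomenon algebras are of finite type.
arXiv:2610.17441, 2026.

\bibitem[DL22]{DL}
Q.~Du and F.~Li.
Some elementary properties of Laurent phenomenon algebras.
arXiv:2201.02917, 2022.

\bibitem[Fei26a]{Fei1}
J.~Fei.
Symmetric branching via Laurent phenomenon algebras.
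arXiv:2609.32425, 2026.

\bibitem[Fei26b]{Fei2}
J.~Fei.
Theta functions and intrinsic mirrors of Laurent phenomenon algebras.
arXiv:2611.32571, 2026.

\bibitem[FZ02]{FZ1}
S.~Fomin and A.~Zelevinsky.
Cluster algebras I: Foundations.
\emph{J. Amer. Math. Soc.} 15 (2002), 497--529.

\bibitem[FZ03]{FZ2}
S.~Fomin and A.~Zelevinsky.
Cluster algebras II: Finite type classification.
\emph{Invent. Math.} 154 (2003), 63--121.

\bibitem[LP16a]{LP1}
T.~Lam and P.~Pylyavskyy.
Laurent phenomenon algebras.
\emph{Camb. J. Math.} 4 (2016), 121--162. arXiv:1206.2611.

\bibitem[LP16b]{LP2}
T.~Lam and P.~Pylyavskyy.
Linear Laurent phenomenon algebras.
\emph{Int. Math. Res. Not.} 2016, no.~10, 3163--3203. arXiv:1206.2612.

\end{thebibliography}
\end{document}
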